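\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\diag}{diag}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\om{\omega}
\def\ga{\gamma}
\def\cD{{\mathcal D}}
\def\cP{{\mathcal P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We prove a splitting formula for the spectral flow of any continuous path of
self-adjoint elliptic differential operators on a closed manifold
$M=X\cup_\Si Y$. The order and the dimension are arbitrary, neither a product
structure nor unique continuation is assumed, and all self-adjoint elliptic
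boundary conditions are allowed. Whenever the Maslov index of the boundary
conditions is defined, the formula reads
$SF(D)=SF(D_{|X},B_X)+SF(D_{|Y},B_Y)+\mu(B_X,B_Y)+SF(Q)$, with $Q$ an explicit
quadratic form. Under a sharp spectral condition, which holds in the setting of
Daniel and Kirk, we evaluate $SF(Q)$ by finite dimensional signatures at the
two ends of the path. In general it is not determined by the ends, even for a
Dirac operator on the $3$-torus with local boundary conditions.
\end{abstract}

\title[Splitting the spectral flow]{Splitting the spectral flow of arbitrary
self-adjoint elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $D(t)$ be a path of self-adjoint elliptic operators on a closed manifold
$M=X\cup_\Si Y$. A splitting formula compares its spectral flow with the
spectral flows on $X$ and $Y$, taken with boundary conditions $B_X(t)$ and
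$B_Y(t)$. After earlier work in \cite{Yo,Ni,Bu,CLM2}, Daniel and Kirk \cite{DK}
showed that the difference is a Maslov index of the boundary conditions plus
eight further Maslov indices. Their theorem concerns Dirac operators on
odd-dimensional manifolds which are cylindrical near $\Si$, and boundary
conditions which differ from those of Atiyah, Patodi and Singer by a finite
dimensional space. It rests on Nicolaescu's formulas \cite{Ni,Ni2}
\begin{equation}\label{nico}
SF(D)=\mu(\La_X,\La_Y),\qquad SF(D_{|X},B_X)=\mu(\La_X,B_X),
\end{equation}
in which $\La_X$ and $\La_Y$ are the Cauchy data spaces.

Later work has gone in two directions. For first order operators of product
form, the corrections were expressed through a triple index by Kirk and Lesch
\cite{KL} and through H\"ormander indices by Furutani \cite{Fu}; see also
\cite{FO}. In the other direction, Boo{\ss}-Bavnbek and Zhu \cite{BZ} extended
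(\ref{nico}) to operators of any order with varying symbols, and abstract
versions appear in \cite{Pr2,HPW}. These formulas all assume unique
continuation from $\Si$, or at least that the solutions with zero Cauchy data
form a space of constant dimension. Unique continuation can fail for elliptic
operators with smooth coefficients \cite{Pl}. An eigenvalue can then cross zero
without being visible on $\Si$, and (\ref{nico}) becomes false.

We show that the splitting formula itself needs none of these hypotheses. The
main result is Theorem \ref{main}:
\medskip

\noindent{\bf Theorem.} {\it Let $D(t)$ be a continuous path of self-adjoint
elliptic differential operators of order $m\ge1$ on a closed manifold
$M=X\cup_\Si Y$. Let $B_X(t)$, $B_Y(t)$ be continuous paths of self-adjoint
elliptic boundary conditions. If they form Fredholm pairs, so that
$\mu(B_X,B_Y)$ is defined, then
\[
SF(D)=SF(D_{|X},B_X)+SF(D_{|Y},B_Y)+\mu(B_X,B_Y)+SF(Q).
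\]
Here $(V,\om)$ is the symplectic space of boundary values, and $Q(t)$ is the form
\begin{equation}\label{Q}
\re\big[\om(v,l_X-l_Y)+\om(b_X-b_Y,v)+\om(l_X,b_X)-\om(l_Y,b_Y)\big]
\end{equation}
on $\La_X\oplus\La_Y\oplus V\oplus B_X\oplus B_Y$.}
\medskip

Theorem \ref{main} also contains a version which does not require $(B_X,B_Y)$
to be Fredholm. If $D(t)-D(0)$ has order zero, $\Si$ need not be a manifold:
any closed separating set of measure zero will do.

Section \ref{guide} is a user's guide to the last term. Theorem \ref{ends}
gives $SF(Q)=c(1)-c(0)$, with $c$ computed from signatures of finite
dimensional hermitian forms, provided that the essential spectrum of a certain
operator misses $[1,\infty)$. This holds as soon as \emph{one} of the boundary
conditions is of Atiyah--Patodi--Singer type, so it evaluates the sum of the
eight terms of \cite{DK}. One would like such a formula for all elliptic
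boundary conditions, but none exists. No point of $[1,\infty)$ can be left out
of the condition (Proposition \ref{sharp}), and there is a counterexample with
a constant cylindrical Dirac operator and local boundary conditions (Theorem
\ref{torus}).

Here is the method in brief. Replace the path by a staircase in the family
$D(t)+s$, on whose horizontal steps the operators on $M$, $X$ and $Y$ are
invertible. This device is familiar from \cite{BF}. We prove that on the
vertical steps the Cauchy data spaces move smoothly even without unique
continuation. The eigenvalues which they miss occur once on $M$ and once on $X$
or $Y$, and cancel. What remains is a cyclic sum of Maslov indices, which we
identify with the spectral flow of Kashiwara's form \cite{LV}. That spectral
flow is unaffected by compact changes away from the endpoints, so the staircase
can then be forgotten.

\section{Elliptic operators}\label{ops}

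Let $E$ be a hermitian bundle over a closed Riemannian manifold $M$. Let
$D(t)$, $t\in[0,1]$, be formally self-adjoint elliptic differential operators
of order $m\ge1$ on $E$, with smooth coefficients which are continuous in $t$
in the $C^\infty$ topology. Put $H=L^2(E)$, and let $W=L^2_m(E)$ be the Sobolev
space. Each $D=D(t)$ is self-adjoint with domain $W$ and has compact resolvent.
Inner products are linear in the first variable.

Let $M$ be the disjoint union of open sets $X$, $Y$ and a closed set $\Si$ of
measure zero. Then $H=H_X\oplus H_Y$, with projections $\chi_X,\chi_Y$. The
\emph{Green form} on $W$ is
\[
g(u,v)=\ip{\chi_XDu}{v}-\ip{\chi_Xu}{Dv}.
\]
Replacing $X$ by $Y$ changes its sign. Everything below holds in each of two
settings:
\begin{enumerate}
\item[(A)] $\Si$ is a smooth hypersurface with $X$ on one side and $Y$ on the
other, and the path $D(t)$ is arbitrary;
\item[(B)] $\Si$ is arbitrary, and $D(t)-D(0)$ has order zero.
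\end{enumerate}

In both settings there are Hilbert spaces $V_+\subset V\subset V_-$, with dense
compact inclusions and with $V$ the interpolation space $[V_+,V_-]_{1/2}$, and
a bounded surjection $\ga:W\to V_+$, such that:
\begin{enumerate}
\item[(V1)] the kernel of $\ga$ is $W_0=(W\cap H_X)\oplus(W\cap H_Y)$, and
$g(u,v)=\om(\ga u,\ga v)$ for a skew-hermitian form $\om$ on $V_+$;
\item[(V2)] $\om$ extends to perfect pairings on $V\times V$ and on
$V_-\times V_+$, both norm continuous in $t$.
\end{enumerate}

In setting (A), let $\ga u$ consist of the normal derivatives of $u$ of orders
$0,\dots,m-1$. Let $V_+,V,V_-$ be
$\bigoplus_{j=0}^{m-1}L^2_{k-j-1/2}(E_{|\Si})$ for $k=m,\,m/2,\,0$. By Green's
formula, $\om$ is given by a matrix of differential operators $G_{jl}$ on $\Si$
of order at most $m-1-j-l$. These vanish for $j+l>m-1$ and are bundle
isomorphisms for $j+l=m-1$, which gives (V2). For $m=1$ we obtain the usual
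symplectic space $V=L^2(E_{|\Si})$.

In setting (B), $g$ does not depend on $t$, and it vanishes on $W_0\times W$
because $D$ is local. Conversely, if $g(u,\cdot)=0$ then $\chi_Xu$ lies in the
domain of $D^*=D$, so $u\in W_0$. On $V_+=W/W_0$ we therefore have
$\om(x,y)=\ip{Ax}{y}$ with $A$ skew-adjoint and injective, and $A$ is compact
by Rellich's lemma. Let $V$ and $V_-$ be the completions for the norms
$\||A|^{1/2}x\|$ and $\|Ax\|$. The required properties follow from the spectral
theorem for $A$.

The next lemma is a form of Verch's theorem on symplectically adjoint maps
\cite{Ve}, where the completion just used also appears.

\begin{lemma}\label{extend}
Let $F,F'$ be bounded operators on $V_+$ with $\om(Fx,y)=\om(x,F'y)$. Then $F$
extends to a bounded operator on $V$. If $F$ and $F'$ are norm continuous in
$t$, so is the extension.
\end{lemma}

\begin{proof}
By (V2) the transpose of $F'$ is a bounded operator on $V_-$, continuous in
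$t$, and it extends $F$. Apply interpolation to $F$ and to the differences
$F(t)-F(t')$.
\end{proof}

A subspace of $V$ is \emph{Lagrangian} if it equals its annihilator under
$\om$. Write $\Pi_L$ for the orthogonal projection onto a closed subspace $L$.
Continuity of subspaces means norm continuity of $\Pi_L$, and we write
$L\sim L'$ if $\Pi_L-\Pi_{L'}$ is compact.

We recall some standard facts. A pair $(L,N)$ is Fredholm exactly when
$\Pi_L-\Pi_N$ is Fredholm, and complementary exactly when $\Pi_L-\Pi_N$ is
invertible. In the second case the projection $C$ onto $L$ along $N$ satisfies
\begin{equation}\label{proj}
C=\Pi_L(\Pi_L-\Pi_N)^{-1},\qquad \Pi_L=C(C+C^*-1)^{-1}.
\end{equation}
So continuity, and equality modulo compact operators, can be checked either on
subspaces or on idempotents. A Fredholm pair of Lagrangians with zero
intersection is complementary.

\section{Cauchy data spaces}

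\begin{definition}
Let $\cD_X$ be the set of $u\in H_X$ for which there are $f\in H_X$ and
$x\in V$ with
\begin{equation}\label{weak}
\ip{f}{v}-\ip{u}{Dv}=\om(x,\ga v)\qquad\text{for all }v\in W.
\end{equation}
Test sections supported in $X$ determine $f$, and then $x$ is determined too.
We write $f=D_Xu$ and $x=\ga_Xu$. If $K$ is a bounded operator on $H$ commuting
with $\chi_X$, the \emph{Cauchy data space} of $D+K$ is
\[
\La_X(D+K)=\{\ga_Xu\mid u\in\cD_X,\ (D_X+K)u=0\}.
\]
The definitions for $Y$ are the same with $-\om$ in place of $\om$.
\end{definition}

Each statement about $X$ below has a counterpart for $Y$. If $u\in W$, then
$\chi_Xu\in\cD_X$, with $D_X\chi_Xu=\chi_XDu$ and $\ga_X\chi_Xu=\ga u$.
Conversely, if $u_X\in\cD_X$ and $u_Y\in\cD_Y$ have the same boundary value,
then $u_X+u_Y\in W$ because $D$ is self-adjoint.

\begin{lemma}\label{calderon}
Let $K$ be as above, and suppose that $D+K:W\to H$ has an inverse $R_K$.
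\begin{enumerate}
\item $V=\La_X(D+K)\oplus\La_Y(D+K)$. The projection $C_K$ onto the first
summand is also bounded on $V_+$, and
$C_KV_+=\{\ga u\mid u\in W,\ \chi_X(D+K)u=0\}$. The annihilator of
$\La_X(D+K)$ is $\La_X(D+K^*)$.
\item There is a bounded $\cP_K:V\to H$ such that, for $h\in H_X$, the
solutions $u\in\cD_X$ of $(D_X+K)u=h$ are the sections
$u=\chi_XR_Kh+\cP_Ky$ with $y\in\La_X(D+K)$. They satisfy
$\ga_Xu=\ga R_Kh+y$.
\item $C_K$ and $\cP_K$ are norm continuous in $t$ and smooth in $K$. For two
such operators $K,K'$, the difference $C_K-C_{K'}$ is compact.
\item $\ip{D_Xu}{v}-\ip{u}{D_Xv}=\om(\ga_Xu,\ga_Xv)$ for all $u,v\in\cD_X$.
\end{enumerate}
\end{lemma}

This is a Hilbert space version of the construction of Calder\'on and Seeley
\cite{Se}. It is proved in the appendix.

By (\ref{weak}), the solutions of $D_Xu=0$ with $\ga_Xu=0$ form the finite
dimensional space $Z_X(D)=\ker D\cap H_X$ of \emph{inner solutions}. The next
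lemma makes no assumption about this space.

\begin{lemma}\label{vertical}
For real $s$, the space $\La_X(D+s)$ is Lagrangian, depends smoothly on $s$,
and satisfies $\La_X(D+s)\sim\La_X(D+i)$. A nowhere zero smooth curve
$x(s)\in\La_X(D+s)$ has $\om(x,\dot x)>0$. The same holds for $Y$ with
$\om(x,\dot x)<0$.
\end{lemma}

\begin{proof}
It suffices to work near $s=0$. Let $Z=Z_X(D)$ and $K=\delta(\Pi_Z+\chi_Y)$.
The form of $\Pi_Z+\chi_Y$ is positive definite on $\ker D$, since an element
of $\ker D$ killed by $\chi_Y$ lies in $Z$. The Schur complement of $D+K$ on
$\ker D$ is $\delta$ times this form plus $O(\delta^2)$. So we can fix
$\delta>0$ such that $D+K+s$ is invertible for all small $s$.

Taking $v\in Z$ in (\ref{weak}) shows that $\Pi_ZD_X=0$. Also $D_X$ and $\ga_X$
vanish on $Z$. Hence if $u$ solves one of the equations $(D_X+s)u=0$ and
$(D_X+K+s)u=0$, then $(1-\Pi_Z)u$ solves both and has the same boundary value.
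Therefore
\[
\La_X(D+s)=\La_X(D+K+s),
\]
and Lemma \ref{calderon} gives the first three assertions.

As for any smooth path of Lagrangians, $\om(x(0),\dot x(0))$ depends only on
$x(0)$. Take $x(s)=C_{K+s}x(0)$ and $u(s)=(1-\Pi_Z)\cP_{K+s}x(s)$. Then
$D_Xu(s)=-su(s)$ and $\ga_Xu(s)=x(s)$, so
$\om(x(0),x(s))=s\ip{u(0)}{u(s)}$. The derivative at $s=0$ is
$\|u(0)\|^2>0$.
\end{proof}

We abbreviate $\La_X(D)$ to $\La_X$. By the two lemmas, $(\La_X,\La_Y)$ is a
Fredholm pair. The proof also shows that $\La_X$ is the closure of the boundary
values of $L^2_m$ solutions, so in setting (A) it is the classical Cauchy data
space.

\begin{definition}
A \emph{self-adjoint elliptic boundary condition} on $X$ is a Lagrangian
$B\subset V$ such that $(\La_X,B)$ is a Fredholm pair. We write $D_{X,B}$ for
the restriction of $D_X$ to $\{u\in\cD_X\mid\ga_Xu\in B\}$.
\end{definition}

\begin{proposition}\label{realize}
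The operator $D_{X,B}$ is self-adjoint and has compact resolvent. If $B(t)$ is
continuous, the resolvent is norm continuous in $t$.
\end{proposition}

\begin{proof}
By Lemma \ref{calderon}(4) the operator is symmetric, so $D_{X,B}\pm i$ is
injective and $\La_X(D\pm i)\cap B=0$. The pair $(\La_X(D\pm i),B)$ is Fredholm
by Lemma \ref{vertical}. Its sum is thus closed, with annihilator
$\La_X(D\mp i)\cap B=0$. Hence the pair is complementary. Let $p_\pm$ be the
projection onto $\La_X(D\pm i)$ along $B$. By Lemma \ref{calderon}(2),
$D_{X,B}\pm i$ has the inverse
$\chi_XR_{\pm i}-\cP_{\pm i}\,p_\pm\ga R_{\pm i}$ on $H_X$. This is compact and
continuous in $t$.
\end{proof}

Taking boundary values of kernel elements gives
\begin{equation}\label{kernels}
\begin{split}
\dim\ker D_{X,B}&=\dim(\La_X\cap B)+\dim Z_X(D),\\
\dim\ker D&=\dim(\La_X\cap\La_Y)+\dim Z_X(D)+\dim Z_Y(D).
\end{split}
\end{equation}

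The next proposition shows that our definition includes every self-adjoint
boundary condition, local or not, whose domain consists of $L^2_m$ sections.

\begin{proposition}
Let $B_+\subset V_+$ be closed, and suppose that the restriction $D'$ of $D_X$
to $\{\chi_Xu\mid u\in W,\ \ga u\in B_+\}$ is self-adjoint. Then the closure
$B$ of $B_+$ in $V$ is a self-adjoint elliptic boundary condition, and
$D'=D_{X,B}$. If $B_+(t)$ is continuous in $V_+$, then $B(t)$ is continuous.
\end{proposition}

\begin{proof}
By the closed graph theorem and Rellich's lemma, $D'$ has compact resolvent.
Choose a real $s$ with $D'+s$ and $D+s$ invertible. Injectivity of $D'+s$ gives
$C_sV_+\cap B_+=0$. Given $u\in W$, solve $(D'+s)\chi_Xw=\chi_X(D+s)u$; then
$\ga u=\ga(u-w)+\ga w$. Thus $V_+=C_sV_+\oplus B_+$.

Both summands are isotropic, so the projection $p$ onto the first has
$\om$-adjoint $1-p$. By Lemma \ref{extend} it extends to $V$, and $B$ is a
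Lagrangian complement of $\La_X(D+s)$. The self-adjoint operator $D_{X,B}$
extends $D'$, so they are equal. The decomposition of $V_+$ persists for nearby
$t$, and Lemma \ref{extend} gives the continuity.
\end{proof}

\section{Spectral flow and the Maslov index}

Write $\om(x,y)=\ip{G_tx}{y}$ on $V$. Apply $|G_t|^{1/2}$, and then a
continuous path of unitaries conjugating $G_t|G_t|^{-1}$ to a fixed complex
structure $J$. This identifies $\om$, continuously in $t$, with the constant
form $\ip{Jx}{y}$. We use this identification throughout the section.

Lagrangians $L$ are the graphs of unitaries $U_L:\ker(J-i)\to\ker(J+i)$. The
\emph{Maslov index} $\mu(L,N)$ of a continuous path of Fredholm pairs counts
the eigenvalues of $U_L^{-1}U_N$ which cross $1$ counterclockwise. The
\emph{spectral flow} of a path of self-adjoint Fredholm operators with
continuous resolvent counts the eigenvalues which cross $0$ upwards. We write
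$SF(D_{|X},B)$ for the spectral flow of $D_{X,B}$. In both counts a crossing at
an endpoint has weight $\frac12$, as in \cite{RS}; the conventions of \cite{DK}
are compared with ours in Section \ref{choice}. We use the following standard
properties \cite{RS,CLM1,BF,BLP,KL,BZ}.

\begin{enumerate}
\item[(M1)] Both invariants are additive under concatenation and invariant
under homotopies rel endpoints. They vanish on paths of invertible operators,
respectively complementary pairs.
\item[(M2)] $\mu$ is antisymmetric, invariant under paths of symplectic
isomorphisms, and additive in direct sums. It changes sign with $\om$. In
$(V\oplus V,\om\oplus-\om)$, with diagonal $\Delta$, one has
$\mu(L\oplus N,\Delta)=\mu(L,N)$.
\item[(M3)] The \emph{crossing form} of a smooth path of bounded operators $A$
is $\ip{\dot Ax}{x}$ on $\ker A$. That of a smooth path of pairs is
$\om(x,\dot l)-\om(x,\dot n)$ on $L\cap N$, where $l\in L$ and $n\in N$ are
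curves through $x$. If all crossing forms are nondegenerate, then the crossings
are isolated and the invariant is the sum of their signatures, with weight
$\frac12$ at the ends.
\item[(M4)] In finite dimensions, let $L,N$ be graphs of maps $\alpha,\beta$
from a fixed Lagrangian to a fixed Lagrangian complement. Then $2\mu(L,N)$ is
the change in the signature of $\om(y,(\alpha-\beta)y)$.
\end{enumerate}

Call a family of bounded operators \emph{essentially continuous} if its image
in the Calkin algebra is continuous, and apply the same term to subspaces
through $\Pi_L$. Since $\La_X(D(t))\sim\La_X(D(t)+i)$, \emph{the Cauchy data
spaces are always essentially continuous}.

An essentially continuous path $A(t)$ of bounded self-adjoint Fredholm
operators has a spectral flow. Indeed, the Bartle--Graves theorem gives a
continuous self-adjoint path $A'(t)$ with $A'(t)-A(t)$ compact. After adding a
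linear path of compact operators, $A'=A$ at both ends. Any two such paths are
linearly homotopic, so $SF(A):=SF(A')$ is well defined. If an essentially
continuous family is given on a square, its spectral flow around the boundary
is zero, as one sees from a continuous lift corrected at the four corners.

A \emph{replacement} for an essentially continuous path of Lagrangians $L(t)$
is a continuous path of Lagrangians $L'(t)\sim L(t)$ with the same endpoints.
Replacements exist. Using logarithms on short intervals, lift the Calkin image
of $U_{L(t)}$ to a continuous unitary path $U(t)$ starting at $U_{L(0)}$. Then
$U(1)^{-1}U_{L(1)}=e^{ik}$ with $k$ compact and self-adjoint, and we take the
graph of $U(t)e^{itk}$.

Let $\mathcal I$ be an open interval containing $0$, and let
$\mathcal U\subset[0,1]\times\mathcal I$ be an open set meeting every
$\{t\}\times\mathcal I$. By compactness there is a path from $(0,0)$ to $(1,0)$
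made of finitely many vertical and horizontal segments, with the horizontal
ones in $\mathcal U$. We call it a \emph{staircase} for $\mathcal U$. It is
homotopic rel endpoints to $[0,1]\times\{0\}$.

\emph{Kashiwara's form} of three Lagrangians is the form
\[
Q(x_1,x_2,x_3)=\re\sum_{j\in\mathbb Z/3}\om(x_{j+1},x_j)
\]
on $L_1\oplus L_2\oplus L_3$. We also write $Q$ for the self-adjoint operator
$\Pi\Theta\Pi+1-\Pi$ on $V^3$, where $\Pi=\bigoplus\Pi_{L_j}$ and $\Theta$ is
the constant operator representing the same expression on $V^3$. In finite
dimensions the next proposition is the familiar relation between the Maslov
index and the triple index \cite{LV,CLM1}. In our situation $Q$ has no
signature, and the two sides need not vanish on loops.

\begin{proposition}\label{triangle}
Let $L_1,L_2,L_3$ be essentially continuous paths of pairwise Fredholm
Lagrangians, with replacements $L_j'$. Then $Q$ is an essentially continuous
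path of Fredholm operators, and
\[
SF(Q)=\mu(L_1',L_2')+\mu(L_2',L_3')+\mu(L_3',L_1').
\]
\end{proposition}

\begin{proof}
The polarization of $Q$ is $\frac12\sum_j\om(x_{j+1}-x_{j-1},y_j)$. Put
$z_j=\frac12(x_j+x_{j+1}-x_{j-1})$, so that
\[
x_j=z_{j-1}+z_j,\qquad x_{j+1}-x_{j-1}=z_j-z_{j-1}.
\]
A vector $x\in\bigoplus L_j$ lies in $\ker Q$ exactly when
$x_{j+1}-x_{j-1}\in L_j$ for all $j$. Hence $x\mapsto z$ identifies $\ker Q$
with $\bigoplus_j(L_j\cap L_{j+1})$. In the same way, if $Qx\to0$ along a
bounded sequence, then the distances from $z_j$ to $L_j$ and to $L_{j+1}$ tend
to zero. Since $\Pi_{L_j}-\Pi_{L_{j+1}}$ is Fredholm, a subsequence of the
$z_j$ converges. So $Q$ is Fredholm.

The operator $Q$ is a polynomial in the projections. It is therefore
essentially continuous, and passing to the $L_j'$ does not change $SF(Q)$.
Assume then that $L_j=L_j'$.

Put $L_j(t,s)=e^{\theta_jsJ}L_j(t)$ with distinct real numbers $\theta_j$.
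These are pairwise Fredholm for $|s|$ small. For fixed $t$, the crossing form
of $(L_j,L_{j+1})$ in the variable $s$ is $(\theta_j-\theta_{j+1})\|z_j\|^2$.
The crossing form of $Q$ is found by differentiating $Q(x)$ along
$\dot x_j=\theta_jJx_j$, and equals
\[
\re\sum_j\theta_j\ip{z_j-z_{j-1}}{z_j+z_{j-1}}
=\sum_j(\theta_j-\theta_{j+1})\|z_j\|^2 .
\]
By (M3), the formula holds on vertical segments, and the open set $\mathcal U$
where the three pairs are complementary meets every vertical line. On segments
in $\mathcal U$ both sides vanish. So the formula holds on a staircase, and
(M1) finishes the proof.
\end{proof}

\begin{corollary}\label{indep}
Let $L,L',N_1,N_2$ be continuous paths of Lagrangians, with $(L,N_1)$ and
$(L,N_2)$ Fredholm. If $L'$ is a replacement for $L$, then
\[
\mu(L,N_1)-\mu(L,N_2)=\mu(L',N_1)-\mu(L',N_2).
\]
\end{corollary}

\begin{proof}
For small $\epsilon>0$, the path $N=e^{\epsilon J}L$ forms Fredholm pairs with
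$L$, $N_1$ and $N_2$. Apply Proposition \ref{triangle} to $(L,N_j,N)$, using
first $L$ and then $L'$ as the replacement for $L$. This gives
$\mu(L,N_j)-\mu(L',N_j)=\mu(N,L')-\mu(N,L)$ for both $j$.
\end{proof}

The form (\ref{Q}), which we denote by $Q(\La_X,\La_Y;B_X,B_Y)$, is Kashiwara's
form of the triple $(\La_X\oplus\La_Y,\ \Delta,\ B_X\oplus B_Y)$. By
Proposition \ref{triangle} and (M2),
\begin{equation}\label{quad}
SF(Q)=\mu(\La_X',\La_Y')-\mu(\La_X',B_X')-\mu(B_Y',\La_Y')-\mu(B_X',B_Y').
\end{equation}
Here primes denote replacements. The identity holds for any four essentially
continuous paths of Lagrangians for which these four pairs are Fredholm.

\section{The splitting formula}

\begin{theorem}\label{main}
Let $D(t)$ be a continuous path of self-adjoint elliptic differential operators
of order $m\ge1$ on a closed manifold $M=X\cup_\Si Y$, in either setting of
Section \ref{ops}. Let $B_X(t)$ and $B_Y(t)$ be continuous paths of
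self-adjoint elliptic boundary conditions on $X$ and $Y$.
\begin{enumerate}
\item For any replacements $L_X,L_Y$ of the paths of Cauchy data spaces,
\begin{multline*}
SF(D)=SF(D_{|X},B_X)+SF(D_{|Y},B_Y)\\
+\mu(L_X,L_Y)-\mu(L_X,B_X)-\mu(B_Y,L_Y).
\end{multline*}
\item If $(B_X(t),B_Y(t))$ is a Fredholm pair for all $t$, then
\[
SF(D)=SF(D_{|X},B_X)+SF(D_{|Y},B_Y)+\mu(B_X,B_Y)+SF(Q),
\]
where $Q=Q(\La_X,\La_Y;B_X,B_Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the set of $(t,s)\in[0,1]\times\mathbb R$ at which $D+s$,
$D_{X,B_X}+s$ and $D_{Y,B_Y}+s$ are all invertible. By Proposition
\ref{realize} it is open and meets every vertical line. Choose a staircase
$\tau\mapsto(t(\tau),s(\tau))$ for $\mathcal U$. By (M1), the three spectral
flows can be computed along it.

Put $\hat\La_X(\tau)=\La_X(D(t(\tau))+s(\tau))$, and define $\hat\La_Y$ in the
same way. These paths are continuous, by Lemma \ref{calderon} on horizontal
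segments and by Lemma \ref{vertical} on vertical ones. Regard $B_X,B_Y,L_X,L_Y$
as functions of $\tau$ through $t(\tau)$; this does not change their Maslov
indices. We claim that
\begin{multline}\label{stair}
SF(D)-SF(D_{|X},B_X)-SF(D_{|Y},B_Y)\\
=\mu(\hat\La_X,\hat\La_Y)-\mu(\hat\La_X,B_X)-\mu(B_Y,\hat\La_Y).
\end{multline}

It suffices to check this on each segment. On a horizontal segment the three
pairs are complementary by (\ref{kernels}), so all six terms vanish. Consider a
vertical segment, oriented upwards. Each spectral flow is the sum over $s$ of
the dimensions of the kernels. By Lemma \ref{vertical}, each of the three pairs
has positive definite crossing forms, so its Maslov index is the sum over $s$
of the dimensions of the intersections. The ends have weight $\frac12$ in all
six sums. Now apply (\ref{kernels}) to $D+s$. The dimensions of $Z_X(D+s)$ and
$Z_Y(D+s)$ cancel on the left side of (\ref{stair}), and the claim follows.

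By (M2), the right side of (\ref{stair}) is
\[
\mu(\hat\La_X\oplus\hat\La_Y,\Delta)
-\mu(\hat\La_X\oplus\hat\La_Y,B_X\oplus B_Y).
\]
By Lemma \ref{vertical}, $L_X\oplus L_Y$ is a replacement for
$\hat\La_X\oplus\hat\La_Y$. Corollary \ref{indep} now gives (1), and
(\ref{quad}) turns (1) into (2).
\end{proof}

\section{User's guide to Theorem \ref{main}}\label{guide}

\subsection{When only the endpoints matter}

Fix $t$. Call a real number $s$ \emph{regular} if $D+s$, $D_{X,B_X}+s$ and
$D_{Y,B_Y}+s$ are invertible. Let $s$ be regular or equal to $i$. Then
$V=\La_X(D+s)\oplus\La_Y(D+s)$, and $B_X$ and $B_Y$ are the graphs of bounded
operators
\[
a:\La_Y(D+s)\to\La_X(D+s),\qquad b:\La_X(D+s)\to\La_Y(D+s)
\]
respectively.

\begin{hypothesis}\label{ray}
For every $t$, the essential spectrum of $ba$ misses $[1,\infty)$.
\end{hypothesis}

Let $N_s(r)$ be the graph of $ra$, for $r\in[0,1]$. The surjection
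$x+y\mapsto y-bx$ from $V$ to $\La_Y(D+s)$ has kernel $B_Y$ and sends $y+ray$
to $(1-rba)y$. So Hypothesis \ref{ray} says that $(N_s(r),B_Y)$ is a Fredholm
pair for all $r\in[0,1]$. In particular it makes $(B_X,B_Y)$ Fredholm.

The space $N_s(r)$ is the range of the idempotent $(1-r)(1-C_s)+r\pi_s$, where
$\pi_s$ projects onto $B_X$ along $\La_X(D+s)$. By (\ref{proj}) and Lemma
\ref{calderon}(3),
\begin{equation}\label{N}
N_s(r)\sim N_i(r),\quad\text{and $N_i(r)$ is continuous in $(t,r)$.}
\end{equation}
Thus the hypothesis does not depend on $s$.

\begin{theorem}\label{ends}
If Hypothesis \ref{ray} holds, then
\[
SF(D)=SF(D_{|X},B_X)+SF(D_{|Y},B_Y)+\mu(B_X,B_Y)+c(1)-c(0),
\]
where $c(t)=c(D(t),B_X(t),B_Y(t))$ is computed as follows.
\begin{enumerate}
\item Suppose that $0$ is regular, and take $s=0$. Let $F\subset\La_Y$ be the
sum of the generalized eigenspaces of $T=ba$ for the eigenvalues in
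$[1,\infty)$. Then $F$ is finite dimensional, the forms
$h(y,y')=\om(ay,y')$ and $h_1(y,y')=h((1-T^{-1})y,y')$ on $F$ are hermitian, and
\[
c=\tfrac12(\sign h+\sign h_1).
\]
If moreover $B_X\cap B_Y=0$, then $c=\sign h$.
\item In general, for all small $\epsilon>0$,
\[
c(D,B_X,B_Y)=c(D-\epsilon,B_X,B_Y)+\tfrac12k,
\]
where $k=\dim\ker D-\dim\ker D_{X,B_X}-\dim\ker D_{Y,B_Y}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $t$ choose a regular $s$. Put $N(t,r)=N_s(r)$ for $r>0$, and
$N(t,0)=\La_Y(D(t))$. Since $B_X$ is Lagrangian,
$\om(ay,y')=-\om(y,ay')$, so each $N(t,r)$ is Lagrangian. By (\ref{N}) and
Hypothesis \ref{ray},
\[
Q(t,r)=Q\big(\La_X(t),\La_Y(t);N(t,r),B_Y(t)\big)
\]
is an essentially continuous Fredholm family on the square. Define $c(t)$ to be
its spectral flow in $r$. By (\ref{N}) this is independent of the choice of $s$.

On the side $r=0$ we have $N=\La_Y$, and the four terms of (\ref{quad}) cancel.
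On the side $r=1$ we have $N=B_X$. Hence $SF(Q)=c(1)-c(0)$, and the formula
follows from Theorem \ref{main}. Applying it to the path $D+s$,
$s\in[-\epsilon,0]$, with constant boundary conditions gives (2).

Now suppose that $0$ is regular. The path $N(r)=\gr(ra)$ is continuous and
complementary to $\La_X$, so (\ref{quad}) gives $c=\mu(B_Y,N(r))$. Extend $a$
by zero on $\La_X$ and $b$ by zero on $\La_Y$. Both are then skew with respect
to $\om$, and $a^2=b^2=0$. So $\tilde T=ab+ba$ is symmetric with respect to
$\om$ and commutes with $a$, $b$ and $C_0$.

The operators $ab$ and $ba$ have the same nonzero essential spectrum. Thus
$[1,\infty)$ lies in the unbounded component of the Fredholm domain of
$\tilde T$. By the analytic Fredholm theorem, it meets the spectrum in finitely
many isolated eigenvalues of finite algebraic multiplicity. Their Riesz
projection is symmetric with respect to $\om$. It splits $V$ into a symplectic
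direct sum $V_0\oplus V_1$, and it splits $N(r)$ and $B_Y$ accordingly. In
$V_1$ these two spaces are complementary for all $r\in[0,1]$.

The other summand is $V_0=F\oplus aF$. There $B_Y$ is the graph of
$b^{-1}=aT^{-1}:F\to aF$. By (M4), $c=\frac12(\sign h_1-\sign h_0)$, where
\[
h_r(y,y')=\om(y,(b^{-1}-ra)y')=h((r-T^{-1})y,y').
\]
The form $h$ is nondegenerate, and the eigenvalues of $T^{-1}$ on $F$ lie in
$(0,1]$. So $h_r$ is nondegenerate for $r\le0$, and letting $r\to-\infty$ gives
$\sign h_0=-\sign h$. If $B_X\cap B_Y=0$, then $1$ is not an eigenvalue, $h_r$
is nondegenerate for $r\ge1$, and $\sign h_1=\sign h$.
\end{proof}

In particular, when $0$ is regular we have $|c|\le\dim F$, and $c=0$ if
$\|ba\|<1$.

\subsection{Special boundary conditions}\label{choice}

\begin{proposition}\label{cases}
Hypothesis \ref{ray} holds if for each $t$ one of the following is true.
\begin{enumerate}
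\item $B_X\sim\La_Y$ or $B_Y\sim\La_X$.
\item $\La_Y\sim\La_X^\perp$ and $B_Y\sim B_X^\perp$.
\end{enumerate}
\end{proposition}

\begin{proof}
After adding a constant to $D$, we may take $s=0$. If $B_X\sim\La_Y$, then
$a=\pi_0-(1-C_0)$ is compact by (\ref{proj}). Likewise $b$ is compact if
$B_Y\sim\La_X$.

In case (2), replace $\La_Y$ by $\La_X^\perp$ and $B_Y$ by $B_X^\perp$. By
(\ref{proj}), this does not affect whether $(N_0(r),B_Y)$ is Fredholm. After
the change $b=-a^*$, and $1+ra^*a$ is invertible.
\end{proof}

For a cylindrical Dirac operator, $\La_X\sim P^-$ and $\La_Y\sim P^+$, where
$P^\pm$ are the positive and negative spectral subspaces of the tangential
operator $S$ \cite[Appendix]{DK}. So case (2) contains the complementary
conditions of \cite{KL}. Case (1) contains the conditions of \cite{DK}, and it
leaves one of $B_X,B_Y$ completely free.

In \cite{DK} the spectral flow is that of $D-\epsilon$, and the Maslov index is
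normalized so that (\ref{nico}) holds. Each exceeds ours by
$\frac12(d(0)-d(1))$, where $d$ is the dimension of the kernel or intersection.
Applying Theorem \ref{ends} to $D(t)-\epsilon$, we find that the eight extra
terms in \cite[Theorem 5.1]{DK} add up to
\[
\Big[c\big(D(t)-\epsilon,B_X(t),B_Y(t)\big)
-\tfrac12\dim\big(B_X(t)\cap B_Y(t)\big)\Big]_{t=0}^{t=1}.
\]
Bunke's theorem, in the form given in \cite[Section 6]{DK}, is the case in
which $B_X=P^+$, $B_Y=P^-$, and stretching the neck makes $\La_X\to P^-$ and
$\La_Y\to P^+$ at both ends. Then $a,b\to0$, so $c(0)=c(1)=0$ for a long neck.

Furutani and Otsuki \cite{FO} proved the next formula for first order operators
of product form with unique continuation. Furutani \cite[Remark 5.5]{Fu} asked
whether the product form is needed. None of the three assumptions is.

\begin{corollary}
If $D(t)-D(0)$ has order zero, then
\[
SF(D)=SF\big(D_{|X},\La_Y(D(0))\big)+SF\big(D_{|Y},\La_X(D(1))\big).
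\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{calderon}(3) to $D(0)$ with $K=D(t)-D(0)+i$. It shows that any
replacements satisfy $L_X(t)\sim L_X(0)$ and $L_Y(t)\sim L_Y(0)$. Hence
$(L_X(t),L_Y(t'))$ is Fredholm for all $t,t'$, and the two constant boundary
conditions are elliptic. By (M1),
$\mu(L_X,L_Y)=\mu(L_X,L_Y(0))+\mu(L_X(1),L_Y)$. Now use Theorem \ref{main}(1).
\end{proof}

\subsection{Loops}

A correction term of the form $c(1)-c(0)$ vanishes on loops. We first show that
no point of $[1,\infty)$ can be left out of Hypothesis \ref{ray}. The point $1$
is needed for $\mu(B_X,B_Y)$ to be defined.

\begin{proposition}\label{sharp}
Let $D$ be constant and invertible, let $V$ be infinite dimensional, and let
$\kappa>1$. There are loops $B_X,B_Y$ such that the essential spectrum of $ba$
meets $[1,\infty)$ only at $\kappa$, and $SF(Q)=-1$.
\end{proposition}

\begin{proof}
Let $j:\La_Y\to\La_X$ be the isomorphism with $\om(y,jy')=\ip{y}{y'}$. Define a
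loop $A_t$ of self-adjoint operators on $\La_Y$ as follows. Start with an
involution whose eigenspaces are both infinite dimensional. Move one eigenvalue
linearly from $-1$ to $1$, and return to the start through involutions, using
the connectedness of the unitary group.

Let $B_X(t)$ be the graph of $j(1+(\kappa-1)A_t)$, and let $B_Y$ be the graph
of $j$. These are Lagrangian complements of $\La_X$ and $\La_Y$, so the
spectral flows on $M$, $X$ and $Y$ vanish. The operator $ba=1+(\kappa-1)A_t$
has essential spectrum $\{\kappa,2-\kappa\}$. The pair $(B_X,B_Y)$ has a single
crossing, which is one dimensional and positive. Thus $\mu(B_X,B_Y)=1$, and
$SF(Q)=-1$ by Theorem \ref{main}.
\end{proof}

On a loop, $SF(Q)$ depends only on the image of $Q$ in the Calkin algebra. It
can therefore be computed from symbols.

\begin{corollary}
Let $\Si$ be smooth of positive dimension and let $m=1$. Let $D$ be a smooth
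loop, and let $B_X,B_Y$ be smooth loops of self-adjoint elliptic boundary
conditions which form Fredholm pairs and whose orthogonal projections are
classical pseudodifferential operators. Then
\begin{multline*}
SF(D)-SF(D_{|X},B_X)-SF(D_{|Y},B_Y)-\mu(B_X,B_Y)\\
=\pm\int_{S^1\times S^*\Si}\operatorname{ch}(\mathcal Q^+)
\operatorname{Td}(T\Si\otimes\mathbb C),
\end{multline*}
where $\mathcal Q^+$ is the positive eigenbundle of the principal symbol of $Q$,
and the sign depends only on the convention for orienting $S^1\times S^*\Si$.
\end{corollary}

\begin{proof}
The projections onto $\La_X$ and $\La_Y$ are pseudodifferential of order zero,
with principal symbols determined by that of $D$ along $\Si$ \cite{Se}. The
identification of $\om$ with a constant form can be made by bundle maps. So
modulo compact operators, $Q$ is a loop of self-adjoint elliptic
pseudodifferential operators on $\Si$. By \cite[Theorem 7.4]{APS} and the index
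theorem, the spectral flow of such a loop is the displayed integral.
\end{proof}

The last term in Theorem \ref{main} is needed even for the operators considered
in \cite{DK}, once local boundary conditions are admitted. The conditions below
are of chiral bag type. For other computations of spectral flow with local
conditions, see \cite{Pr1,GL,Iv}.

\begin{theorem}\label{torus}
For each integer $n$ there are a constant cylindrical Dirac operator $D$ on the
$3$-torus and smooth loops $B_X,B_Y$ of local self-adjoint elliptic boundary
conditions, complementary for all $t$, such that
\[
SF(D)=SF(D_{|Y},B_Y)=\mu(B_X,B_Y)=0,\qquad SF(D_{|X},B_X)=n.
\]
Thus $SF(Q)=-n$.
\end{theorem}

\begin{proof}
Let $M=T^2\times\mathbb R/2\mathbb Z$, with last coordinate $u$, and let
$X=\{0<u<1\}$. Take a hermitian line bundle $\mathcal L\to T^2$ of degree $d$
with a unitary connection. The operator $\eth=-i\nabla_1+\nabla_2$ on
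$\mathcal L$ has index $\pm d$. Put $A=\diag(\eth,\eth^*)$. On pairs
$(\psi_1,\psi_2)$ of sections of $\mathcal L\otimes\mathbb C^2$, define the
Dirac operator
\[
D=J\Big(\frac{\partial}{\partial u}+S\Big),\qquad
J=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
S=\begin{pmatrix}0&-iA^*\\iA&0\end{pmatrix}.
\]

For $q\in SU(2)$, let $B(q)$ be the Lagrangian condition $\psi_2=iq\psi_1$. At
a unit covector $\xi=\xi_1+i\xi_2$, the two eigenspaces of the symbol of $S$
are given by the same equation with $q=\pm\diag(\xi,\bar\xi)$. The difference
of two distinct elements of $SU(2)$ is a nonzero quaternion, hence invertible.
Therefore $B(q)$ is elliptic on either side whenever $q$ is not diagonal, and
$B(q)$ is complementary to $B(q')$ whenever $q\ne q'$. Put
\[
q_t=\begin{pmatrix}0&-e^{-2\pi it}\\e^{2\pi it}&0\end{pmatrix},\qquad
q'=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}.
\]
Let $B_X(t)$ be $B(q_0)$ at $u=0$ and $B(q_t)$ at $u=1$. Let $B_Y$ be $B(q')$
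on both components. Then $SF(D)$, $SF(D_{|Y},B_Y)$ and $\mu(B_X,B_Y)$ vanish.

Let $E_\nu^+$ and $E_\nu^-$ be the $\nu$-eigenspaces of $\eth^*\eth$ and
$\eth\eth^*$. The $\nu$-eigenspace of $S^2$ consists of the pairs with
$\psi_1\in E_\nu^+\oplus E_\nu^-$ and $\psi_2\in E_\nu^-\oplus E_\nu^+$, and
$q_t$ maps the first of these spaces onto the second. So $D_{X,B_X(t)}$ is an
orthogonal sum, over $\nu$, of finite systems of ordinary differential
operators on $[0,1]$. By Proposition \ref{realize}, all but finitely many
summands are invertible for every $t$.

The spectral flow of a summand is the Maslov index of its loop of boundary
conditions against a constant Lagrangian \cite{CLM1,BF}. Up to a sign
independent of $\nu$, this is the winding number of the determinant of
$q_0^{-1}q_t=\diag(e^{2\pi it},e^{-2\pi it})$ on $E_\nu^+\oplus E_\nu^-$. That
number is $\dim E_\nu^+-\dim E_\nu^-$, which is zero for $\nu>0$ and is the
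index of $\eth$ for $\nu=0$. Hence $SF(D_{|X},B_X)=\pm d$, and we choose $d$
accordingly.
\end{proof}

\section{Concluding remarks}

Under unique continuation, Theorem \ref{main}(1) can be assembled from formulas
of the type (\ref{nico}). Without it those formulas fail individually: by
(\ref{kernels}), each inner solution of $D$ contributes to the spectral flow of
the path $D+s$ but not to the Maslov index. Theorem \ref{main}(1) says what is
left of them. The error $SF(D_{|X},B_X)-\mu(L_X,B_X)$ does not depend on $B_X$,
and the error on $M$ is the sum of the errors on $X$ and $Y$.

For a smooth hypersurface we have placed no restriction on the path. For a
rough cut we assumed that $D(t)-D(0)$ has order zero, in order to keep the
completion $V$ fixed. Rough cuts with a varying Green form are not treated here.

\appendix
\section{The proof of Lemma \ref{calderon}}

Since $K$ commutes with $\chi_X$,
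\begin{equation}\label{greenK}
\begin{split}
g(u,v)&=\ip{\chi_X(D+K)u}{v}-\ip{\chi_Xu}{(D+K^*)v}\\
&=-\ip{\chi_Y(D+K)u}{v}+\ip{\chi_Yu}{(D+K^*)v}.
\end{split}
\end{equation}
The idempotent $\tilde C_K=R_K\chi_Y(D+K)$ on $W$ has range
$\ker\chi_X(D+K)$ and kernel $\ker\chi_Y(D+K)$. Because $D$ is local, it is
zero on $W\cap H_X$ and the identity on $W\cap H_Y$. By (V1) it descends to an
idempotent $C_K$ on $V_+$, which is continuous in $t$.

By (\ref{greenK}), $\om(C_Kx,C_{K^*}y)=0$ and
$\om((1-C_K)x,(1-C_{K^*})y)=0$. Hence
\begin{equation}\label{adj}
\om(C_Kx,y)=\om(x,(1-C_{K^*})y).
\end{equation}
By Lemma \ref{extend}, $C_K$ extends to $V$, continuously in $t$.

Define $\cP_K:V\to H$ by
\[
\ip{\cP_Kx}{(D+K^*)v}=-\om(x,\ga v),\qquad v\in W.
\]
This operator is bounded, injective and continuous in $t$. By (\ref{greenK}),
$\cP_K\ga u$ equals $\chi_Xu$ on the range of $\tilde C_K$ and $-\chi_Yu$ on
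its kernel. Since $V_+$ is dense in $V$, it follows that
\begin{equation}\label{jump}
\cP_KC_K=\chi_X\cP_K\ \text{ on }V,\qquad
\tilde C_K=\chi_Y+\cP_K\ga\ \text{ on }W.
\end{equation}

With $h=f+Ku$, Equation (\ref{weak}) is equivalent to $u=R_Kh+\cP_Kx$. So
$x\in\La_X(D+K)$ exactly when $\cP_Kx\in H_X$. By (\ref{jump}) and injectivity,
this means $C_Kx=x$. In the same way $\La_Y(D+K)=\ker C_K$. Together with
(\ref{adj}), this proves (1).

It also shows that the solutions of the homogeneous equation are the $\cP_Ky$
with $y\in\La_X(D+K)$, and that $\ga_X\cP_Ky=y$. Since $\chi_XR_Kh$ is a
particular solution with boundary value $\ga R_Kh$, we obtain (2).

The definition of $\cP_K$ gives $\cP_K-\cP_{K'}=R_K(K'-K)\cP_{K'}$. Then
(\ref{jump}) gives
\[
C_K-C_{K'}=\ga R_K(K'-K)\cP_{K'}.
\]
Both right sides are smooth in $K$. The second maps $V$ boundedly into $V_+$,
so it is compact on $V$. This proves (3).

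Finally, write $u\in\cD_X$ as in (2) with $K=i$, and approximate $y$ in $V$ by
elements $y_n\in C_iV_+$. The sections $u_n=\chi_XR_ih+\cP_iy_n$ lie in
$\chi_XW$, and $u_n\to u$, $D_Xu_n=h-iu_n\to D_Xu$ and $\ga_Xu_n\to\ga_Xu$.
The identity (4) holds on $\chi_XW$ by (V1), and so it holds on $\cD_X$. \qed

\end{document}
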